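\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Stringy Hodge numbers]
{Stringy Hodge numbers and $\C^{\ast}$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Batyrev's stringy $E$-function of a variety with log-terminal
singularities is computed on a resolution, and one has to show that
all resolutions give the same answer. We give a short proof that uses
no motivic integration, no $p$-adic integration and no factorization
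of birational maps. Two resolutions are placed at the two ends of a
smooth variety with a $\C^{\ast}$-action, and the Bia{\l}ynicki-Birula
decomposition is applied, in both directions, to the fixed loci of
roots of unity. The resulting finite sum telescopes.
\end{abstract}

\maketitle

\section{Introduction}

Consider a normal irreducible complex variety $X$ whose singularities
are log-terminal. By a {\it resolution} we mean a proper birational
morphism $\rho \colon Y \to X$, with $Y$ smooth, whose exceptional
locus is a simple normal crossing divisor (SNCD)
$D = D_1 \cup \dots \cup D_r$. Thus $K_X$ is $\Q$-Cartier and
$K_Y - \rho^{\ast}K_X = \sum_i a_i D_i$ with rational numbers
$a_i > -1$. For $J \subset \{1,\dots,r\}$, write $D_J^{\circ}$ for the
set of points of $Y$ that lie on $D_j$ exactly when $j \in J$. The
{\it stringy $E$-function} attached to $\rho$ is
$$ E_{st}(X;u,v)_{\rho} := \sum_{J} E(D_J^{\circ};u,v)
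   \prod_{j \in J} \frac{uv-1}{(uv)^{a_j+1}-1}, $$
where $E$ is the Hodge--Deligne polynomial (see \S 2). This paper
contains a short proof of the following theorem of Batyrev.

\begin{thm}[\cite{Batyrev1}, Theorem 3.4; \cite{Ito}, Theorem 1.1]
\label{MainTheorem}
Any two resolutions $\rho \colon Y \to X$ and $\rho' \colon Y' \to X$
satisfy $E_{st}(X;u,v)_{\rho} = E_{st}(X;u,v)_{\rho'}$.
\end{thm}

We do not assume that $X$ is complete or quasi-projective, or that the
resolutions are projective. When the common value is a polynomial, its
coefficients are, up to sign, the {\it stringy Hodge numbers} of $X$.
Batyrev introduced them in order to state the mirror symmetry of Hodge
numbers for singular Calabi--Yau varieties.

Three proofs of Theorem \ref{MainTheorem} are in use. Batyrev's proof
rests on the motivic integration of Kontsevich and Denef--Loeser
(\cite{Kontsevich}, \cite{DenefLoeser}). One builds a measure on the
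space of arcs, with values in a completed ring, and proves a change of
variables formula by studying the fibers of maps of jet spaces. Ito's
proof (\cite{Ito}, see also \cite{Batyrev2}, \cite{Wang}) combines
$p$-adic integration with the Weil conjectures, the Chebotarev density
theorem and $p$-adic Hodge theory. The third proof checks a single
blow-up and then invokes the weak factorization theorem
(\cite{AKMW}, \cite{Wlodarczyk2}; for this method see
\cite{BorisovLibgober}, \cite{Veys}). More recently, the consequence
that birational Calabi--Yau manifolds have the same Hodge numbers has
been reproved with Gromov--Witten theory (\cite{KKPY}, \S 6.3).

Our proof is a finite cut-and-paste computation. We realize $Y$ and
$Y'$ as components of the fixed locus of a $\C^{\ast}$-action on a
smooth variety $B$. For a root of unity $g$, we compute a weighted
$E$-function of $B^g$ twice, by flowing to $0$ and by flowing to
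$\infty$. When these identities are added up along the unit circle,
every fixed component cancels except $Y$ and $Y'$. The construction of
$B$ is only the opening step in the proofs of weak factorization.
Their hard part, which deals with the singularities of the quotients
of open subsets of $B$, does not arise, because we never take a
quotient. Apart from the formal properties of $E$, we quote the
Bia{\l}ynicki-Birula decomposition (Theorem \ref{BB}), equivariant
completion and resolution (Theorem \ref{Equivariant}), and a textbook
bound on discrepancies (Lemma \ref{Discrepancy}).

Several of the ideas come from earlier work. The variety $B$ is
W{\l}odarczyk's birational cobordism, and Steps 1 and 2 in \S 5 follow
\cite{Wlodarczyk1}, Lemma 5 and Proposition 2. Computing additive
invariants from the Bia{\l}ynicki-Birula decomposition is classical
(see \cite{Weber}). The sum \eqref{Sector} has the shape of a term in
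Batyrev's orbifold $E$-function of a pair (\cite{Batyrev3}). Crossing
a root of unity by means of its fixed locus is modeled on the proof of
the rigidity of elliptic genera by Bott and Taubes (\cite{BottTaubes}),
and rigidity was applied to flops and blow-ups in \cite{Totaro},
\cite{Waelder}. That crepancy amounts to the vanishing of a sum of
weights is familiar from geometric invariant theory
(\cite{GonzalezWoodward}, Definition 4.1). The closest result we know
is due to H.~Liu (\cite{Liu}, Theorem 1.6). He shows by a residue
computation that the two ends of such a $B$ have the same elliptic
genus, if the normal weights at the other fixed components are $1$ and
$-1$ in equal numbers. To our knowledge, the new points here are
Proposition \ref{TwoEnds}, which treats the $E$-function with
arbitrary weights and a boundary divisor, and the observation that it
implies Theorem \ref{MainTheorem}.

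\section{Stringy $E$-functions}

This section fixes the notation. A variety is a reduced separated
scheme of finite type over $\C$. The Hodge--Deligne polynomial of a
variety $W$ is
$$ E(W) = E(W;u,v) := \sum_{i,j,k} (-1)^k\,
   h^{i,j}\big(\Gr_{i+j} H_c^k(W,\Q)\big)\, u^i v^j, $$
where $\Gr$ refers to the weight filtration. Put $q := uv$. We use
only two properties of $E$ (\cite{Batyrev1}, Remark 2.1): it is
additive over finite partitions into locally closed subvarieties, and
$E(W \times \A^1) = q\,E(W)$. All computations take place in the field
$\bigcup_{d \geq 1} \Q(u^{1/d},v^{1/d})$.

Let $B$ be a smooth irreducible variety and let $G_j$ $(j \in I)$ be
the components of an SNCD on $B$. Let $G = \sum_j b_j G_j$ with
rational numbers $b_j > -1$, where $b_j = 0$ is allowed. For
$J \subset I$ put $G_J := \bigcap_{j \in J} G_j$, with
$G_{\emptyset} := B$, and
$G_J^{\circ} := G_J \setminus \bigcup_{j \notin J} G_j$.

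\begin{defn}
For a closed subvariety $W \subset B$, set
$$ E_G(W) := \sum_{J \subset I} E(W \cap G_J^{\circ})
   \prod_{j \in J} c_j,
   \qquad c_j := \frac{q-1}{q^{b_j+1}-1}. $$
\end{defn}

Writing $c_j = 1 + (c_j-1)$ and expanding the products, as in the
proof of \cite{Batyrev1}, Theorem 3.7, we get
\begin{equation}
\label{ClosedStrata}
E_G(W) = \sum_{J \subset I} E(W \cap G_J) \prod_{j \in J} (c_j-1).
\end{equation}
The definition of $c_j$ says that $q - 1 + c_j = q^{b_j+1} c_j$, that is,
\begin{equation}
\label{Factor}
1 + q^{-1}(c_j-1) = q^{b_j} c_j.
\end{equation}

\section{$\C^{\ast}$-actions}

Here we express $E_G$ of the fixed locus of a root of unity in terms
of the fixed locus of $\C^{\ast}$.

\subsection{Setup}
\label{Setup}

Let $B$ and $G$ be as in \S 2. Suppose that $\C^{\ast}$ acts
algebraically on $B$, that each $G_j$ is invariant, and that for every
$x \in B$ the limits of $\lambda x$ as $\lambda \to 0$ and as
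$\lambda \to \infty$ exist in $B$. A {\it fixed component} is a
connected component of $B^{\C^{\ast}}$. A vector has {\it weight} $w$
if $\lambda$ acts on it by $\lambda^w$.

The line bundle $\OO(G_j)$ is naturally equivariant. On $G_j$ it is
the normal bundle, and off $G_j$ it has the invariant generator $1$.
For a fixed component $F$ and $x \in F$, let $w_1,\dots,w_{\dim B}$ be
the weights of $T_xB$, and let $m_j$ be the weight of the fiber of
$\OO(G_j)$ at $x$. These integers depend on $F$ but not on $x$.
Moreover:
\begin{enumerate}
\item[(a)] if $m_j \neq 0$, then $F \subset G_j$;
\item[(b)] for $x \in F \cap G_J$, the weights of $T_xG_J$ are
obtained from the list $(w_i)$ by deleting the entries $m_j$,
$j \in J$.
\end{enumerate}

\begin{defn}
Let $\{y\} \in [0,1)$ denote the fractional part of $y \in \R$. For a
fixed component $F$ and $s \in \R$, set
$$ \alpha_F(s) := \sum_i \{s w_i\} + \sum_j b_j \{s m_j\},
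   \qquad \kappa_F := \sum_i w_i + \sum_j b_j m_j. $$
\end{defn}

The function $\alpha_F$ has period $1$ and is piecewise linear of
slope $\kappa_F$. We write $\alpha_F(s-0)$ and $\alpha_F(s+0)$ for its
left and right limits at $s$.

\subsection{The Bia{\l}ynicki-Birula decomposition}

\begin{thm}[\cite{BB}, Theorem 4.1]
\label{BB}
Let $M$ be a smooth variety with a $\C^{\ast}$-action and let $Z$ be a
connected component of $M^{\C^{\ast}}$. The points $x$ for which
$\lim_{\lambda \to 0} \lambda x$ exists and lies in $Z$ form a locally
closed subvariety of $M$. It is a Zariski locally trivial
$\A^{k}$-bundle over $Z$, where $k$ is the number of positive weights
of $T_zM$ for $z \in Z$.
\end{thm}

The invariant open covering assumed in \cite{BB} always exists, by
\cite{Sumihiro}, Corollary 2. Recall also that if $g$ is an
automorphism of finite order of a smooth variety $M$, then $M^g$ is
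smooth and $T_x(M^g) = (T_xM)^g$.

\begin{prop}
\label{WeightedBB}
Let $s \in \Q$, let $g = \exp(2\pi\sqrt{-1}\,s)$, and let $C$ be a
connected component of $B^g$. For either choice of sign,
$$ E_G(C) = \sum_{F \subset C}
   q^{\alpha_F(s \pm 0) - \alpha_F(s)}\, E_G(F), $$
where $F$ runs over the fixed components contained in $C$.
\end{prop}

\begin{proof}
We begin with the left limit. For $F \subset C$ put
$$ \nu_F := \#\{\, i \mid w_i > 0,\ s w_i \in \Z \,\}, \qquad
   P_F := \{\, j \mid m_j > 0,\ s m_j \in \Z \,\}. $$
For $w \in \Z$, the left limit of $\{sw\}$ exceeds its value by $1$ if
$w > 0$ and $sw \in \Z$, and equals its value otherwise. Hence
\begin{equation}
\label{Jump}
\alpha_F(s-0) - \alpha_F(s) = \nu_F + \sum_{j \in P_F} b_j.
\end{equation}

Each $C \cap G_J$ is a union of connected components of $(G_J)^g$. So
it is smooth, $\C^{\ast}$-invariant and closed in $B$, and in
particular it contains the limits of its points. By (b), its tangent
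space at any point of $F \cap G_J$ has exactly $\nu_F - |J \cap P_F|$
positive weights. Theorem \ref{BB} and \eqref{ClosedStrata} give
$$ E_G(C) = \sum_{F \subset C} q^{\nu_F} \sum_{J \subset I}
   E(F \cap G_J)\, q^{-|J \cap P_F|} \prod_{j \in J} (c_j-1). $$
By (a), we have $F \cap G_J = F \cap G_{J \setminus P_F}$. The inner
sum therefore factors as
$$ R_F \prod_{j \in P_F} \big(1 + q^{-1}(c_j-1)\big), \qquad
   R_F := \sum_{J \subset I \setminus P_F} E(F \cap G_J)
   \prod_{j \in J} (c_j-1). $$
In the same way, \eqref{ClosedStrata} gives
$E_G(F) = R_F \prod_{j \in P_F} c_j$. By \eqref{Factor}, the inner sum
equals $E_G(F) \prod_{j \in P_F} q^{b_j}$, and \eqref{Jump} yields the
formula.

For the right limit, define $\nu_F$ and $P_F$ with the negative
weights, and apply Theorem \ref{BB} to the inverse action.
\end{proof}

\section{Summation over roots of unity}

We now add up the identities of \S 3. This is the heart of the proof.

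\begin{prop}
\label{TwoEnds}
In the situation of \S \ref{Setup}, let $Y$ and $Y'$ be fixed
components which are divisors, different from all the $G_j$, with
normal weights $1$ and $-1$ respectively. If $\kappa_F = 0$ for every
other fixed component $F$, then $E_G(Y) = E_G(Y')$.
\end{prop}

\begin{proof}
For $s \in \Q$ put
$$ \Phi^{\pm}(s) := \sum_F q^{\alpha_F(s \pm 0)} E_G(F), $$
the sum being over all fixed components. Let
$g = \exp(2\pi\sqrt{-1}\,s)$. The number $\alpha_F(s)$ is determined
by the eigenvalues of $g$ on the fibers of $TB$ and of the $\OO(G_j)$
at a point of $F$. Since $g$ has finite order, these eigenvalues and
their multiplicities are constant on each connected component $C$ of
$B^g$. So $\alpha_F(s)$ takes the same value $\alpha_C$ for all
$F \subset C$. Every $F$ lies in exactly one $C$, and Proposition
\ref{WeightedBB} gives
\begin{equation}
\label{Sector}
\Phi^{-}(s) = \sum_{C} q^{\alpha_C} E_G(C) = \Phi^{+}(s).
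\end{equation}

Choose $N \geq 1$ divisible by all the nonzero $w_i$ and $m_j$ of all
fixed components, and put $s_k := k/N$. By \eqref{Sector} and
periodicity,
\begin{align*}
0 &= \sum_{k=1}^{N} \big(\Phi^{-}(s_k) - \Phi^{+}(s_{k-1})\big) \\
  &= \sum_F E_G(F) \sum_{k=1}^{N}
     \big(q^{\alpha_F(s_k-0)} - q^{\alpha_F(s_{k-1}+0)}\big).
\end{align*}
On each interval $(s_{k-1},s_k)$ the function $\alpha_F$ is linear of
slope $\kappa_F$. Hence, for $F \neq Y,Y'$, every term of the inner
sum is zero. On $(0,1)$ we have $\alpha_Y(s) = s$ and
$\alpha_{Y'}(s) = 1-s$, because all $m_j$ vanish at $Y$ and $Y'$ by
(a). The inner sums for $Y$ and $Y'$ thus telescope to $q-1$ and
$1-q$. What remains is $0 = (q-1)\big(E_G(Y) - E_G(Y')\big)$.
\end{proof}

\section{Proof of the main theorem}

It remains to construct $B$ and $G$. We first state the standard facts
that enter the construction.

\begin{thm}
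\label{Equivariant}
Let $B_0$ be a smooth irreducible variety with a $\C^{\ast}$-action.
\begin{enumerate}
\item $B_0$ is an invariant dense open subset of a complete variety
with a $\C^{\ast}$-action.
\item Suppose that $B_0$ is an invariant dense open subset of a
variety $W$ with a $\C^{\ast}$-action, and let $S$ be an invariant
SNCD on $B_0$. There is an equivariant proper birational morphism
$B \to W$, which is an isomorphism over $B_0$, such that $B$ is smooth
and $(B \setminus B_0) \cup S$ is an SNCD.
\end{enumerate}
\end{thm}

Part (1) is \cite{Sumihiro}, Theorem 3. Part (2) is Hironaka's theorem
in its functorial form. In \cite{Temkin}, apply Theorem 1.1.11 to
$W \setminus B_0$, and then Theorem 1.1.3 to the components of the
complement of $B_0 \setminus S$. Both steps are equivariant by Theorem
1.1.13 (iii) there.

\begin{lem}[\cite{KollarMori}, Corollary 2.31 (3)]
\label{Discrepancy}
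Let $M$ be smooth and let $\Delta$ be a $\Q$-divisor on $M$ supported
on an SNCD, with coefficients $\leq 1$. If the components of
coefficient $1$ are pairwise disjoint, then every other prime divisor
on or over $M$ has discrepancy $> -1$ with respect to $(M,\Delta)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Let $D'$, $D'_i$, $a'_i$ be the data attached to $\rho'$.

\medskip
\noindent
{\bf Step 1.}
We glue a line bundle over $Y$ to a line bundle over $Y'$. Choose a
nonempty affine open set $U \subset X$ over which $\rho$ and $\rho'$
are isomorphisms. Since $U$ is affine, $H := Y \setminus U$ is a
divisor, possibly empty. Let $p \colon L \to Y$ be the total space of
$\OO(-H)$. The inclusion $\OO(-H) \subset \OO$ defines a regular
function $t$ on $L$. Locally $t = hz$, where $h$ is an equation of $H$
and $z$ is a fiber coordinate. Thus $(p,t)$ identifies $L|_U$ with
$U \times \A^1$, and the open set $\{t \neq 0\}$ of $L$ with
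$U \times \C^{\ast}$.

Define $p' \colon L' \to Y'$ and $t'$ in the same way, and let $B_0$
be obtained by gluing $L$ and $L'$ along $U \times \C^{\ast}$ via
$t' = 1/t$. The graph of the gluing map is the closed subset
$\{tt' = 1\}$ of $L \times_X L'$, so $B_0$ is separated. It contains
$U \times \PP^1$ as an open set. Let $\lambda \in \C^{\ast}$ act by
$\lambda$ on the fibers of $L$ and by $\lambda^{-1}$ on the fibers of
$L'$. This defines an action on $B_0$ for which the projection
$B_0 \to X$ is invariant. The disjoint union
$S := p^{-1}(D) \cup p'^{-1}(D')$ is an invariant SNCD on $B_0$.

\medskip
\noindent
{\bf Step 2.}
We make $B_0$ proper over $X$. Take a completion $\overline{B}_0$ as
in Theorem \ref{Equivariant} (1). Let $W$ be the closure of the graph
of $B_0 \to X$ in $\overline{B}_0 \times X$, and apply Theorem
\ref{Equivariant} (2). We obtain a smooth variety $B \supset B_0$ with
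a $\C^{\ast}$-action and a proper invariant morphism
$\pi \colon B \to X$. By the valuative criterion, all limits required
in \S \ref{Setup} exist.

Let $G_j$ $(j \in I)$ be the components of the SNCD
$(B \setminus B_0) \cup S$. They are invariant because $\C^{\ast}$ is
connected. Identify $Y$ and $Y'$ with the zero sections of $L$ and
$L'$. They are closed in $B$, being proper over $X$, and they are the
fixed loci of the open sets $L$ and $L'$. Hence they are fixed
components. Their normal weights are $1$ and $-1$, and they are not
among the $G_j$.

\medskip
\noindent
{\bf Step 3.}
We define the coefficients $b_j$. Fix a nonzero rational form $\eta$
of top degree on $X$, and take $K_X$, $K_Y$, $K_{Y'}$ to be its
divisors. Then $\omega := \eta \wedge dt/t$ is an invariant rational
form of top degree on $B$. Put
$$ G := \Div(\omega) + Y + Y' - \pi^{\ast}K_X. $$
Locally on $L$ we have $\omega = \eta \wedge dz/z$, because
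$\eta \wedge dh = 0$. The same holds on $L'$ up to sign. Therefore
$$ G|_L = \sum_i a_i\, p^{-1}(D_i), \qquad
   G|_{L'} = \sum_i a'_i\, p'^{-1}(D'_i), $$
and in particular $G = \sum_j b_j G_j$ for some $b_j \in \Q$.

To see that $b_j > -1$, consider
$$ M := Y \times \PP^1, \qquad
   \Delta := Y \times \{0\} + Y \times \{\infty\}
             - \sum_i a_i\, (D_i \times \PP^1). $$
On $M$, the divisor $\Div(\omega) + \Delta$ is the pullback of $K_X$.
Since $M$ is proper over $X$, each $G_j$ is a divisor on or over $M$,
and its discrepancy with respect to $(M,\Delta)$ is $b_j$. The two
components of $\Delta$ of coefficient $1$ are disjoint. They
correspond to $Y$ and $Y'$ on $B$, as one sees on the common open set
$U \times \PP^1$. So $b_j > -1$ by Lemma \ref{Discrepancy}.

Now $E_G$ is defined, and the formulas for $G|_L$ and $G|_{L'}$ show that
\begin{equation}
\label{Ends}
E_G(Y) = E_{st}(X;u,v)_{\rho}, \qquad
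E_G(Y') = E_{st}(X;u,v)_{\rho'}.
\end{equation}

\medskip
\noindent
{\bf Step 4.}
Let $F \neq Y,Y'$ be a fixed component and let $x \in F$. Choose
$d \geq 1$ and a rational function $f$ on $X$ such that
$dK_X = \Div(f)$ near $\pi(x)$. Then $\omega^{\otimes d}/\pi^{\ast}f$
is invariant, and its divisor near $x$ is $dG$. So it is an invariant
generator near $x$ of the line bundle
$(\det T^{\ast}B)^{\otimes d} \otimes \OO(-dG)$, whose fiber at $x$
must therefore have weight $0$. This weight is $-d\kappa_F$, so
$\kappa_F = 0$.

Proposition \ref{TwoEnds} now gives $E_G(Y) = E_G(Y')$. By
\eqref{Ends}, this is the assertion of Theorem \ref{MainTheorem}.
\end{proof}

\begin{rem}
Batyrev's statement in \cite{Batyrev1} asks for normal crossings only
among the $D_i$ with $a_i \neq 0$. The proof above covers this
version: omit the other components from $D$ and $D'$. It also applies
to a Kawamata log terminal pair $(X,\Delta_X)$. One replaces $K_X$ by
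$K_X + \Delta_X$, includes the strict transform of $\Delta_X$ in $D$
and $D'$, and chooses $U$ disjoint from the support of $\Delta_X$.
\end{rem}

\end{document}
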